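\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MMS}{\mathsf{MMS}}

\title{Allocating Chores with Arbitrary Additive Costs in Large Markets:\\
Exact EFX, Groupwise MMS, and Pareto Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For indivisible chores with additive costs, EFX allocations may not exist, MMS allocations may not exist, and EFX may conflict with Pareto optimality. We show that all three obstructions disappear under replication. For every additive instance there is an integer $K$ such that the instance with $K$ copies of each agent and each chore has a complete allocation that is EFX, MMS and Pareto optimal. The allocation even satisfies groupwise MMS. All guarantees are exact, although replication changes neither the size of the chores nor their number per agent. The proof uses a competitive equilibrium in which the earning requirements are perturbed uniformly on a logarithmic scale.

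Without any replication, for $n$ arbitrary agents and $m$ chores of $d$ types, we obtain the same guarantees after discarding at most $d(d+1)\rho\lceil m/n\rceil$ chores. Here costs are positive and $\rho$ bounds the ratio between two costs of one agent.
\end{abstract}

\section{Introduction}

We consider the problem of dividing $m$ indivisible chores among $n$ agents with additive costs. Three requirements dominate the literature. An allocation is envy-free up to any item (EFX)~\cite{CKMPSW19} if no agent prefers another bundle once any one of her own chores is dropped. It meets the maximin share (MMS)~\cite{Budish11} if no agent pays more than she would by cutting the chores into $n$ bundles and taking the worst. It is Pareto optimal (PO) if nobody can be helped without hurting somebody else.

Lin, Wu and Zhou~\cite{LWZ26} studied these requirements together for restricted additive costs, where each chore costs an agent either zero or a fixed amount. They obtained EFX and MMS along with a $2$-approximation of the social cost. Exact efficiency is unattainable even in that model. In this paper we allow arbitrary additive costs and ask whether the conflicts persist in large markets. Their motivating application, the assignment of papers to reviewers, is a market with many agents and only a few chores for each of them.

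\paragraph{EFX Allocations for Chores.}
EFX allocations exist in several special cases, including binary costs~\cite{TWYZ25}, restricted costs~\cite{LWZ26}, and $m\le 2n$~\cite{KMS25}. He and Tao~\cite{HT26} showed that they need not exist in general. Their counterexamples cover every $n\geq4$ with only two types of agents and three types of chores, so a large population with few types is not sufficient by itself. Garg and Murhekar~\cite{GM26} proved that $2$-EFX allocations exist, and Qin et al.~\cite{QFLLC26} proved that no factor below $11/10$ can be guaranteed.

\paragraph{MMS Allocations for Chores.}
MMS allocations can fail to exist for three agents~\cite{ARSW17}. The factor $13/11$ is attainable~\cite{HS23}, and no factor below $31/30$ is~\cite{EG26}. Groupwise MMS (GMMS)~\cite{BBKN18} is more demanding: it asks for the MMS guarantee inside every group of agents, with respect to the chores held by that group.

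\paragraph{Efficiency.}
PO is compatible with envy-freeness up to one item (EF1)~\cite{Mahara26}. It is compatible with EFX for binary costs~\cite{TWYZ25} and for two types of chores with positive costs~\cite{TwoTypes26}. It is incompatible with EFX for restricted costs~\cite{TWYZ25,LWZ26} and for bi-valued costs~\cite{HT26}.

\paragraph{Large Markets.}
We use the classical model of a large economy due to Debreu and Scarf~\cite{DS63}. The $k$-fold \emph{replica} of an instance has $k$ copies of every agent and $k$ copies of every chore. Replication does not make the chores divisible in effect. Bundles still contain $m/n$ chores on average, and every copy of an agent compares her bundle with those of all $kn-1$ other agents.

\subsection{Discussion on Existing Approaches}

We begin with the instance of He and Tao, shown in Table~\ref{tab:HT}, which has no EFX allocation. Its three large chores leave room for only one agent without a large chore.

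\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
Agents & $e_1$ (3 copies) & $e_2$ (5 copies) & $e_3$ (5 copies)\\
\midrule
1, 2 & 20 & 1 & 7\\
3, 4 & 20 & 7 & 1\\
\bottomrule
\end{tabular}
\caption{An instance without an EFX allocation~\cite{HT26}.}\label{tab:HT}
\end{table}

In the $2$-fold replica there is room for two such agents. A copy of agent~1 takes all ten copies of $e_2$, a copy of agent~3 takes all ten copies of $e_3$, and the other six agents take one copy of $e_1$ each. This allocation is EFX, MMS and PO.

\begin{observation}
Replication can remove an obstruction to exact fairness.
\end{observation}

The standard tool for large markets is competitive equilibrium with slightly unequal incomes. For goods, Budish~\cite{Budish11} used it to obtain EF1 and a relaxed maximin share while clearing the market approximately. Nguyen, Teytelboym and Vardi~\cite{NTV23,NTV25} made the incomes random, which clears the market exactly in expectation. The analogue for chores attaches a payment to each chore and lets each agent choose her least costly bundle among those that meet a random earning requirement.

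A small perturbation does not give exact guarantees. Suppose that the agents are identical, and that for each agent there are one large chore of cost $10$ and two small chores of cost $1$. Let the requirement be uniform on $(1,1+\epsilon]$, where $\epsilon\le 0.1$. Pay $1$ for a large chore and $\epsilon/3$ for a small one. Each agent then takes a large chore together with one, two or three small chores, with equal probabilities, and the market clears. The resulting costs are $11$, $12$ and $13$. Both EFX and MMS fail, however small $\epsilon$ is.

\begin{observation}\label{obs:scale}
Prices can shrink to the scale of the perturbation, so letting that scale tend to zero does not suffice.
\end{observation}

\subsection{Our Results}

\noindent\textbf{Main Result} (Theorems~\ref{thm:fair} and~\ref{thm:PO})\textbf{.}
\emph{For every instance with nonnegative additive costs there is an integer $K$ such that, for every multiple $k$ of $K$, the $k$-fold replica has a complete allocation that is EFX, GMMS and PO.}

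\medskip

In view of Observation~\ref{obs:scale}, we use a perturbation that has no particular scale. The requirement is $a+2^{-u}$, where $u$ is uniform on a long interval $[0,L]$ and the base level $a$ is determined together with the prices. A bundle that is chosen with non-negligible probability must then remain optimal while the perturbation varies over many orders of magnitude. This forces a large price gap between that bundle and every less costly one, and the gap implies GMMS. The remaining bundles disappear as $L\to\infty$, while the market continues to clear exactly.

Random incomes are taken from~\cite{Budish11,NTV23,NTV25}. Our treatment of zero costs follows~\cite{LWZ26}: such chores are placed last, with agents who envy nobody. The new ingredients are the logarithmic perturbation and the price gap that it produces.

We also prove two results that need no divisibility assumption. For $n$ arbitrary agents with positive costs and $d$ types of chores, all three guarantees hold after discarding few chores (Theorem~\ref{thm:discard}). For $m\geq n$ and a fixed $d$ and cost ratio, the discarded fraction is $O(1/n)$. Furthermore, complete EFX allocations survive the removal of a small constant fraction of the agents of our replicas, and the addition of as many chores (Theorem~\ref{thm:stable}).

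These results do not settle the existence of EFX allocations in unreplicated bi-valued instances, which was asked in~\cite{LWZ26}. The integer $K$ depends on the instance, and we do not give a polynomial-time algorithm.

\subsection{Other Related Works}

\paragraph{Many Items.}
Gorantla et al.~\cite{GMV23} obtain envy-freeness for goods when the number of copies is large compared with the population. Igarashi et al.~\cite{ILNN24} repeat an instance over time and study the fairness of the accumulated bundles. In both settings the bundles grow, whereas their average size is fixed in ours. Manurangsi and Suksompong~\cite{MS25} consider random costs for chores. We make no distributional assumption.

\paragraph{Computation.}
For general additive costs, $(3+\epsilon)$-EFX allocations can be found in polynomial time~\cite{QFLLC26,Murhekar26}.

\section{Preliminary}

Let $N$ be a set of $n$ agents and $D$ a set of $d$ chore types. A \emph{bundle} is a multiset $B\in\mathbb{Z}_{\ge0}^D$, and $|B|$ is its number of chores. We write $B+e$ and $B-e$ for adding and removing one chore of type $e$. Agent $i$ has a cost $c_i(e)\ge0$ for each type, and $c_i(B)=\sum_e B_e\,c_i(e)$. We let $\hat c_i(B)=\max_{e\in B}c_i(B-e)$, with $\hat c_i(\emptyset)=0$. For a price vector $p\in\mathbb{R}^D_{\geq 0}$ we write $p(B)=\sum_e B_e\,p_e$.

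An instance $\cI=(N,M,\mathbf c)$ specifies a bundle $M$ of $m$ chores in which every type occurs. All chores may have different types. An \emph{allocation} $\bX=(X_i)_{i\in N}$ satisfies $\sum_iX_i=M$, and a \emph{partial allocation} satisfies $\sum_iX_i\le M$.

\begin{definition}[Replica]
For a positive integer $k$, the instance $\cI^k$ has $k$ copies of each agent $i\in N$, all with cost function $c_i$, and has the chores $kM$.
\end{definition}

\begin{definition}[EF, EFX, EF1]
Agent $i$ is envy-free if $c_i(X_i)\le c_i(X_j)$ for all $j$. She is EFX if $\hat c_i(X_i)\le c_i(X_j)$ for all $j$. She is EF1 if $X_i=\emptyset$ or $\min_{e\in X_i}c_i(X_i-e)\le c_i(X_j)$ for all $j$. An allocation has one of these properties if all agents do.
\end{definition}

\begin{definition}[MMS, GMMS]
Let $\MMS_i(S,h)$ be the minimum of $\max_{j}c_i(A_j)$ over all partitions $S=A_1+\dots+A_h$. An allocation is MMS if $c_i(X_i)\le\MMS_i(M,n)$ for all $i$. It is GMMS if
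\[
c_i(X_i)\le \MMS_i\Big(\sum_{j\in G}X_j,\ |G|\Big)\qquad\text{for all } G\subseteq N \text{ and } i\in G.
\]
\end{definition}

Since $\MMS_i(S,h)$ is nondecreasing in $S$, GMMS implies MMS, also for partial allocations.

\begin{definition}[PO]
A possibly partial allocation $\bX$ is PO if there is no $\bY$ with $\sum_iY_i=\sum_iX_i$ such that $c_i(Y_i)\le c_i(X_i)$ for all $i$, with at least one inequality strict.
\end{definition}

\begin{definition}[Clearing Lottery]
A lottery $\mu=(\mu_i)_{i\in N}$ gives each agent a finitely supported probability distribution on bundles. It is clearing if $\sum_i\sum_B\mu_i(B)\,B=M$.
\end{definition}

The bundles in a clearing lottery need not be contained in $M$. Only their expected sum is constrained.

We use Kakutani's theorem~\cite{Kakutani41}: a correspondence from a nonempty compact convex subset of a Euclidean space to itself has a fixed point if its graph is closed and its values are nonempty and convex.

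\section{EFX and GMMS Allocations}

\begin{theorem}\label{thm:fair}
For every instance $\cI$ there is a positive integer $K$ such that, for every multiple $k$ of $K$, the replica $\cI^k$ has an allocation that is EFX and GMMS, and in which some copy of each agent is envy-free.
\end{theorem}

All our positive results rest on the following lemma.

\begin{lemma}[Price Gap]\label{lem:gap}
Suppose that $m\ge1$ and all costs are positive. There is a clearing lottery $\mu$, with supports $\cS_i$, that has the following property. For every integer $g\ge2$ there are positive prices $p$ such that, with
\[
\ell=\min\{p(B): B\in \cS_j,\ j\in N\},
\]
the following hold for every agent $i$.
\begin{itemize}
\item[(a)] If $B\in\cS_i$ and $A$ is any bundle with $c_i(A)\le c_i(B)$, then $p(A)\le p(B)$.
\item[(b)] If $B\in\cS_i$ and $A$ is any bundle with $c_i(A)<c_i(B)$, then $p(A)-\ell<\dfrac{p(B)-\ell}{g}$.
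\item[(c)] There is $F_i\in\cS_i$ such that $c_i(F_i)\le c_i(A)$ for every bundle $A$ with $p(A)\ge\ell$.
\end{itemize}
\end{lemma}

The order of the quantifiers matters. The prices depend on $g$, but the lottery does not. We may therefore fix the size of the replica first and choose $g$ afterwards.

\subsection{Description of the Construction}

As in~\cite{LWZ26}, write $M=M^++M^0$, where $M^+$ consists of the chores that have positive cost for all agents. The construction has three phases. The first two deal with $M^+$ and prove Lemma~\ref{lem:gap}. In describing them we assume that $M=M^+\neq\emptyset$.

\paragraph{Phase 1: Find an equilibrium with a logarithmic perturbation.}
Fix a positive integer $L$ and let $t=2^{-u}$, where $u$ is uniform on $[0,L]$. The variable $t$ lies in $(0,1]$ and has no atoms. Moreover,
\begin{equation}\label{eq:log}
\Pr[\,y/g<t\le y\,]\le\frac{\log_2 g}{L}\qquad\text{for all } y>0 \text{ and } g\ge 1.
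\end{equation}
Prices range over the simplex $\Delta=\{p\ge0:\sum_ep_e=1\}$. Each agent must earn at least $a+t$, where $a\in[-1,m]$ is a common base level.

Let $\cB_i$ be the set of all bundles whose cost to agent $i$ is at most that of $d(m+1)$ copies of some single type. This set is finite and does not depend on $L$. Let $0=\kappa_{i0}<\kappa_{i1}<\dots<\kappa_{iJ_i}$ be the costs that occur in $\cB_i$. Define
\[
P_{ij}(p)=\max\{p(B):c_i(B)\le\kappa_{ij}\},
\]
and let $\cD_{ij}(p)\subseteq\cB_i$ be the set of maximizers. Put $P_{i,-1}=-\infty$. We have $P_{i0}(p)=0$. We also have $P_{iJ_i}(p)\ge m+1$, because some type has price at least $1/d$. Hence the numbers
\[
w_{ij}(p,a)=\Pr\big[\,P_{i,j-1}(p)<a+t\le P_{ij}(p)\,\big],\qquad 0\le j\le J_i,
\]
sum to one for each $i$. They are continuous in $(p,a)$, since $t$ has no atoms. In words, $w_{ij}$ is the probability that $\kappa_{ij}$ is the least cost at which agent $i$ can meet her requirement. In that event she takes a best-paid bundle of this cost.

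We say that $i$ \emph{demands $B$ at level $j$} if $w_{ij}(p,a)>0$ and $B\in\cD_{ij}(p)$. In this case $P_{i,j-1}(p)<P_{ij}(p)=p(B)$, so
\begin{equation}\label{eq:level}
c_i(B)=\kappa_{ij}\quad\text{and}\quad p(B)>a.
\end{equation}
Furthermore, every bundle $A$ satisfies
\begin{equation}\label{eq:opt}
\begin{aligned}
c_i(A)\le c_i(B)&\ \Longrightarrow\ p(A)\le p(B),\\
c_i(A)< c_i(B)&\ \Longrightarrow\ p(A)\le P_{i,j-1}(p)<p(B).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:eq}
There are positive prices $p\in\Delta$, a base level $a\in[-1,m]$, and distributions $\nu_{ij}$ on $\cD_{ij}(p)$ such that the lottery $\mu^L_i=\sum_jw_{ij}(p,a)\,\nu_{ij}$ is clearing.
\end{lemma}

\begin{proof}
Consider the compact convex set of triples $(p,a,\nu)$, where $p\in\Delta$, $a\in[-1,m]$, and each $\nu_{ij}$ is a distribution on $\cB_i$. The aggregate demand
\[
x=\sum_{i,j}w_{ij}(p,a)\sum_B\nu_{ij}(B)\,B
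\]
is continuous in the triple. Write $|x|=\sum_ex_e$. Map $(p,a,\nu)$ to the set of all $(p',a',\nu')$ such that
\begin{itemize}
\item $p'$ minimizes $\sum_ep'_e\,x_e/M_e$ over $\Delta$;
\item $a'$ maximizes $a'\,(m-|x|)$ over $[-1,m]$;
\item each $\nu'_{ij}$ is supported on $\cD_{ij}(p)$.
\end{itemize}
This correspondence has a closed graph and nonempty convex values. Let $(p,a,\nu)$ be a fixed point.

We first show that $|x|=m$. If $|x|<m$, then $a=m$. By~\eqref{eq:level}, every demanded bundle then has price greater than $m$, and so contains more than $m$ chores. This is a contradiction. If $|x|>m$, then $a=-1$. In this case $a+t\le0$, only empty bundles are demanded, and $x=0$. This is again a contradiction.

Next, $x_e>0$ implies $p_e>0$. Otherwise, removing $e$ from a demanded bundle would lower its cost and keep its price, contrary to~\eqref{eq:opt}. By the choice of $p$, every type with a positive price minimizes the ratio $x_e/M_e$. Since $x\ne0$, some type has both $x_e>0$ and $p_e>0$, so the minimum ratio is positive. Hence all $x_e$ are positive, all prices are positive, and all ratios are equal. Together with $|x|=m$, this gives $x=M$.
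\end{proof}

\paragraph{Phase 2: Pass to the limit.}
We now let $L$ grow. We take a limit of the lotteries only, and use the prices that belong to a large finite value of $L$.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The distributions $\mu^L_i$ live on the fixed finite sets $\cB_i$. Hence a subsequence of $(\mu^L)$ converges to a lottery $\mu$, which is clearing. Let $\cS_i$ be the support of $\mu_i$, and let $2\gamma$ be the smallest positive value of any $\mu_i(B)$.

Given $g$, choose $L$ in the subsequence so large that $(\log_2g)/L<\gamma$ and, for every $i$,
\begin{equation}\label{eq:close}
\mu_i^L(B)>\gamma\ \text{ for all }B\in\cS_i,\qquad \mu_i^L(\cB_i\setminus\cS_i)<\gamma.
\end{equation}
Let $p$ and $a$ be given by Lemma~\ref{lem:eq} for this $L$. Every $B\in\cS_i$ is demanded by $i$. By~\eqref{eq:level} it is demanded at a unique level $j$, and therefore
\begin{equation}\label{eq:heavy}
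w_{ij}(p,a)\ge\mu^L_i(B)>\gamma.
\end{equation}
Property (a) follows from~\eqref{eq:opt}. From~\eqref{eq:level} we also obtain $a<\ell$.

For (b), let $B\in\cS_i$ have level $j$, and let $c_i(A)<c_i(B)$. Put $y=p(B)-a>0$, and suppose that $p(A)-a\ge y/g$. Since $p(A)\le P_{i,j-1}(p)$, the event that defines $w_{ij}$ implies $y/g<t\le y$. By~\eqref{eq:log}, we get $w_{ij}(p,a)\le(\log_2g)/L<\gamma$, which contradicts~\eqref{eq:heavy}. Thus
\[
p(A)<\frac{p(B)}g+\Big(1-\frac1g\Big)a<\frac{p(B)}g+\Big(1-\frac1g\Big)\ell,
\]
which is (b).

For (c), apply~\eqref{eq:heavy} to a supported bundle of price $\ell$. This gives $\Pr[a+t\le\ell]>\gamma$. Since $\mu$ is clearing, $\ell\le p(M)\le m$. Hence, for any agent $i$, there is a least index $j$ with $P_{ij}(p)\ge\ell$. Every bundle of price at least $\ell$ costs her at least $\kappa_{ij}$. On the other hand, the bundles of cost at most $\kappa_{ij}$ have total $\mu_i^L$-probability
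\[
\Pr[a+t\le P_{ij}(p)]\ \ge\ \Pr[a+t\le\ell]\ >\ \gamma .
\]
By~\eqref{eq:close}, one of them lies in $\cS_i$. We take it as $F_i$.
\end{proof}

\paragraph{Phase 3: Form the allocation.}
We return to a general instance and apply Lemma~\ref{lem:gap} to $M^+$. The clearing lotteries with supports exactly $(\cS_i)$ are the strictly positive solutions of a linear system with integer coefficients. This set is nonempty, so it contains a rational point. Properties (a)--(c) depend only on the supports, and we may therefore assume that $\mu$ is rational. Let $K$ be a common denominator of its probabilities.

Let $k$ be a multiple of $K$. For each $B\in\cS_i$, give the bundle $B$ to exactly $k\mu_i(B)$ copies of agent $i$. Since $\mu$ is clearing, this defines an allocation $\bX^+$ of $kM^+$. Take the prices and the bundles $F_i$ that belong to $g=\max\{2,kn\}$. For each $i$, choose one copy that holds $F_i$ and call her the \emph{representative} of $i$. If $M^+=\emptyset$, we instead take $K=1$, empty bundles, and arbitrary representatives.

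Finally, give each chore of $kM^0$ to a representative for whom it has zero cost. We denote the resulting allocation of $\cI^k$ by $\bX$.

\subsection{Fairness Guarantee}

Fix $g$ and the corresponding prices in Lemma~\ref{lem:gap}. A \emph{supported assignment} consists of at most $g$ copies of agents, in which each copy of $i$ holds a bundle from $\cS_i$. In particular, $\bX^+$ is a supported assignment.

\begin{lemma}\label{lem:GMMS}
Every supported assignment is GMMS.
\end{lemma}

\begin{proof}
Consider a group of $h\le g$ agents that contains a copy of $i$ holding $B$. The chores of the group have total price at least $p(B)+(h-1)\ell$. In any partition of these chores into $h$ bundles, some bundle $A$ therefore satisfies
\[
p(A)-\ell\ \ge\ \frac{p(B)-\ell}{h}\ \ge\ \frac{p(B)-\ell}{g}.
\]
By (b), $c_i(A)\ge c_i(B)$.
\end{proof}

\begin{lemma}\label{lem:EFX}
If $B\in\cS_i$ and $p(A)\ge\ell$, then $\hat c_i(B)\le c_i(A)$. In particular, every supported assignment is EFX.
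\end{lemma}

\begin{proof}
Suppose that $c_i(B-e)>c_i(A)$ for some $e\in B$. Then $A+e$ costs less than $B$ by additivity, and $B-e$ costs less than $B$ because $c_i(e)>0$. By (b) and $g\geq2$, each of these two bundles has price less than $(p(B)+\ell)/2$. However, their prices sum to $p(A)+p(B)\ge\ell+p(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
The allocation $\bX^+$ is GMMS and EFX by the last two lemmas, and its representatives are envy-free by (c). These statements are trivial when $M^+=\emptyset$.

Passing from $\bX^+$ to $\bX$ only enlarges bundles, and it changes nobody's cost for her own bundle. Hence GMMS is preserved, and the representatives remain envy-free and thus EFX. Every other agent keeps her bundle, so she remains EFX as well.
\end{proof}

\section{Efficiency Guarantee}

\begin{theorem}\label{thm:PO}
Every supported assignment is PO, and so is the allocation $\bX$ of Theorem~\ref{thm:fair}.
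\end{theorem}

\begin{proof}
Suppose that the chores of a supported assignment are redistributed so that no cost increases and some cost decreases. By (a), nobody receives a bundle of higher price than before. By (b) and $p(B)\geq\ell$, an agent whose cost decreases receives a bundle of strictly lower price. This is impossible, since the total price is unchanged.

In particular, $\bX^+$ is PO, which is also clear when $M^+=\emptyset$. Every agent has the same cost in $\bX$ as in $\bX^+$. If some allocation dominated $\bX$, then deleting the chores of $kM^0$ from it would give an allocation that dominates $\bX^+$.
\end{proof}

\paragraph{Remark.}
The proofs of Lemmas~\ref{lem:gap}, \ref{lem:eq} and~\ref{lem:GMMS}, and of the first part of Theorem~\ref{thm:PO}, do not use additivity of the costs. They use only that adding a chore strictly increases the cost, and that finitely many bundles cost at most any given amount. Thus suitable replicas have GMMS and PO allocations for all cost functions on multisets with these two properties.

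\medskip

The factor $K$ cannot be bounded by an absolute constant. The following example extends the two-agent instance of~\cite{TWYZ25,LWZ26}.

\begin{proposition}\label{prop:lower}
For every $n\ge2$ there is an instance $\cI$ with $n$ agents and restricted additive costs such that $\cI^k$ has no EFX and PO allocation for any $k<n$.
\end{proposition}

\begin{proof}
There are $n-1$ large chores of cost $1$ for everyone. For each agent $i$ there is also a chore $z_i$ that costs $0$ to her and $1/n^2$ to the others. Consider an EFX and PO allocation of $\cI^k$ with $k<n$. Some bundle contains no large chore, and it costs less than $1$ to everyone. Consequently, nobody holds two large chores, and exactly $k$ agents hold none.

By PO, every copy of $z_i$ is held by a copy of $i$. By EFX, such a holder is envy-free, so she has no large chore. Hence at least $n$ agents have no large chore, which contradicts $k<n$.
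\end{proof}

\section{Markets of Arbitrary Size}

The examples of~\cite{HT26} show that complete EFX allocations cannot be guaranteed in every large market with few types. We show that a small change in the supply is enough.

\subsection{Discarding Few Chores}

In the next theorem all agents may be different. The rounding step is the usual Shapley--Folkman argument~\cite{Starr69}.

\begin{theorem}\label{thm:discard}
Suppose that all costs are positive and $c_i(e)\le\rho\,c_i(e')$ for all $i,e,e'$. Then there is a partial allocation that is EFX, GMMS and PO, and that leaves at most $d(d+1)\rho\lceil m/n\rceil$ chores unallocated.
\end{theorem}

\begin{proof}
Let $s=\lfloor\rho\lceil m/n\rceil\rfloor$, and define $M'_e=\max\{M_e-ds,0\}$. If $M'=\emptyset$, then $m\le d^2s$ and the empty allocation suffices. Otherwise, apply Lemma~\ref{lem:gap} to $M'$, using only the types that occur in $M'$.

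Every $B\in\cS_i$ is held by a copy of $i$ in the MMS allocation that Phase~3 constructs for a replica of this instance. The chores of that replica can be partitioned among its agents into bundles of at most $\lceil m/n\rceil$ chores. Hence $c_i(B)\le\lceil m/n\rceil\max_ec_i(e)$, which gives $|B|\le s$.

The lotteries that clear $M'$ and have supports contained in $(\cS_i)$ form a nonempty polytope. It is defined by nonnegativity and at most $n+d$ equations, so a vertex has at most $n+d$ positive entries. Each agent accounts for at least one of them. Thus, at a vertex, all but at most $d$ agents receive a single bundle with probability one. Give each agent any bundle that she receives with positive probability at this vertex.

The number of assigned chores of a type $e$ in $M'$ is at most $M'_e+ds=M_e$, and no other type is used. We therefore have a partial allocation. It assigns at least $|M'|-ds\ge m-d^2s-ds$ chores. It is a supported assignment for $g=\max\{2,n\}$, so Lemmas~\ref{lem:GMMS} and~\ref{lem:EFX} and Theorem~\ref{thm:PO} apply.
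\end{proof}

The bound does not change under replication. For a fixed instance with positive costs, a constant number of discarded chores therefore suffices in \emph{every} replica.

\begin{corollary}
Under the same assumptions, there is a complete EF1 allocation in which all but at most $d(d+1)\rho\lceil m/n\rceil$ agents are EFX.
\end{corollary}

\begin{proof}
We insert the unallocated chores by the top-trading procedure of Bhaskar et al.~\cite{BSV21}. If nobody is envy-free, let each agent point to the holder of a least costly bundle for her, and exchange bundles along a cycle. The agents on the cycle become envy-free. Then give the next chore to an envy-free agent, who remains EF1. Bundles only grow, so in each step only the recipient can cease to be EFX, and nobody ceases to be EF1.
\end{proof}

\subsection{Adding Chores and Removing Agents}

In the opposite direction nothing has to be discarded, because the envy-free agents can absorb additional chores. Zero costs are allowed here.

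\begin{theorem}\label{thm:stable}
For every instance $\cI$ there are $K$ and $\delta>0$ with the following property. Let $k$ be a multiple of $K$. Apply at most $\delta k$ operations to $\cI^k$, each of which removes an agent or adds a chore of a type in $D$. Then the resulting instance has a complete EFX allocation.
\end{theorem}

If $M^+=\emptyset$, then $K=1$ and $\delta=1/2$ suffice. A copy of each agent remains, so every chore can be assigned at zero cost. Otherwise, take the lottery and the integer $K$ from Phase~3, together with the prices and the bundles $F_i$ for $g=2$. Let $E_i$ be the set of types that occur in bundles of $\cS_i$. Every type in $M^+$ belongs to some $E_i$, since the lottery is clearing.

\begin{lemma}\label{lem:absorb}
For every $e\in E_i$ there is a bundle $T\le F_i$, all of whose chores cost $i$ strictly less than $e$, such that $F'=F_i+e-T$ satisfies $p(F')\ge\ell$ and $\hat c_i(F')\le c_i(F_i)$.
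\end{lemma}

\begin{proof}
Among the sub-bundles of $F_i$ that consist of chores strictly cheaper than $e$, let $T$ be maximal subject to $c_i(T)\le c_i(e)$. For each $z\in F'$ we have $c_i(T)+c_i(z)\ge c_i(e)$. This is clear if $c_i(z)\ge c_i(e)$, and it follows from maximality otherwise. Hence $c_i(F'-z)\le c_i(F_i)$.

Choose $B\in\cS_i$ that contains $e$. Since $c_i(B-e+T)\le c_i(B)$, property (a) gives $p(T)\le p_e$. Therefore $p(F')\ge p(F_i)\ge\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $s$ be the largest size of a supported bundle. Put $\Gamma=(s+1)^d$ and
\[
\delta=\frac1{K\,(\Gamma(s+1)+2)}.
\]
Suppose that $h\le\delta k$ operations are applied. By Theorem~\ref{thm:fair} we may assume that $h\ge1$. Start from $\bX^+$. After the operations, at most $h(s+1)$ chores whose types occur in $M^+$ are unallocated. For each $i$, the number of remaining copies of $i$ that hold $F_i$ is at least
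\[
k/K-h\ \ge\ \Gamma h(s+1)+1.
\]
Call these copies \emph{fresh}.

To insert an unallocated chore $e\in E_i$, replace the bundle of a fresh copy of $i$ by the bundle $F'$ of Lemma~\ref{lem:absorb}. This copy is no longer fresh. The step releases at most $s$ chores. They have types in $E_i$ and are strictly cheaper than $e$ for $i$. Insert them recursively, again using copies of $i$. There are only $d$ types, so the whole recursion uses at most $1+s+\dots+s^{d-1}\le\Gamma$ fresh copies. We can therefore insert all these chores and retain a fresh copy of every agent.

At this point all bundles have price at least $\ell$. Agents with unchanged bundles are EFX by Lemma~\ref{lem:EFX}. The others are EFX by Lemma~\ref{lem:absorb} and (c). The fresh copies are envy-free by (c), so they can take the chores whose types occur in $M^0$, as in Phase~3.
\end{proof}

\begin{corollary}
For every instance $\cI$ and all sufficiently large $k$, the replica $\cI^k$ has a complete EFX allocation after adding at most $Km$ duplicate chores.
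\end{corollary}

\begin{proof}
Let $k'=K\lceil k/K\rceil$, and remove $k'-k$ copies of each agent from $\cI^{k'}$. This takes fewer than $nK$ operations, which is at most $\delta k'$ for large $k$. The resulting instance has the agents of $\cI^k$ and the chores $kM+(k'-k)M$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that every additive chore instance has a replica in which EFX, groupwise MMS and Pareto optimality hold together and exactly. Hence no counterexample to these properties, alone or in combination, can persist in all replicas.

Two questions seem natural. The first is whether $K$ can be bounded by a function of the number of agents alone. By Proposition~\ref{prop:lower}, such a function must be at least $n$. The second is whether every sufficiently large replica has a complete EFX allocation, with no divisibility condition and no change in the supply. Without replication, the existence of EFX allocations remains open for three additive agents, and for bi-valued costs with five or more agents.

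\end{document}
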